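\documentclass[12pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}

\title{\bf Log-Harnack Inequality and Applications for the Stochastic $p$-Laplace Equation in Every Dimension}
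\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the degenerate stochastic $p$-Laplace equation, Harnack inequalities and the strong Feller property have been available in one space dimension and for spatially rough noise. We prove the log-Harnack inequality for every $p>2$ on smooth bounded domains of any dimension. The non-degenerate noise may be additive or multiplicative; it is of class $C^{2,\alpha}$ in space and may be infinitely differentiable. The strong Feller property, uniform exponential ergodicity in total variation, compactness of the transition semigroup and a spectral gap follow. We also show that the Harnack inequality with power and hyperboundedness are false for smooth noise when $p>2+4/d$. The main tool is a pathwise estimate showing that the irregularity of the noise in time prevents a perturbation from surviving where the equation degenerates.
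\end{abstract}

\section{Introduction and main results}

Wang's dimension-free Harnack inequality \cite{W97} compares a Markov semigroup at two points:
\begin{equation}\label{power}
(P_tF(y))^q\le P_tF^q(x)\,e^{\Phi(t,x,y)},\qquad F\ge0,
\end{equation}
where $q>1$. Its limiting form, the log-Harnack inequality \cite{RW}, bounds the relative entropy of two transition probabilities. Both are standard tools for the regularity and ergodicity of infinite dimensional diffusions; see \cite{W13}.

Using the coupling by change of measure of \cite{ATW}, inequality \eqref{power} was proved for stochastic porous media equations in \cite{W07}, for fast diffusion equations in \cite{LW}, and for general strongly dissipative drifts by W.~Liu \cite{L09}. One of the main examples in \cite{L09} is the stochastic $p$-Laplace equation with $p>2$. There the semigroup is shown to be strong Feller, ultrabounded, compact and uniformly exponentially ergodic. Later work gave gradient estimates and explicit rates \cite{W15a,W15b}, and the strong Feller property for multiplicative noise \cite{Z}.

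For the $p$-Laplace equation these results concern one space dimension; see also the recent survey \cite{BT}. The reason lies in the coupling. It pushes one solution along the difference of the two solutions, so the range of the noise coefficient $B$ has to contain $W_0^{1,p}$. If $B$ is Hilbert--Schmidt, the Kolmogorov widths of the unit ball of $W^{1,p}_0$ in $L^2$ must then be square summable. They are of order $k^{-1/d}$, which forces $d=1$. Even there, $B=(-\Delta)^{-\theta}$ is allowed only for $\frac14<\theta\le\frac12$. For multiplicative noise, the validity of a power or log-Harnack inequality for this equation is recorded as unknown in \cite[Section 5.2]{ZL}.

In this paper we determine which of the conclusions of \cite{L09} hold for smooth noise in dimension $d$. The log-Harnack inequality, the strong Feller property, compactness, uniform ergodicity and the spectral gap hold for all $d$ and all $p>2$, also with multiplicative noise. Inequality \eqref{power} and hyperboundedness fail in general.

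We now fix the setting. Let $p>2$, let $\Lambda\subset\R^d$ be a bounded connected open set with smooth boundary, and put $H=L^2(\Lambda)$ and $V=W_0^{1,p}(\Lambda)$. The norm and inner product of $H$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. We write $\Delta$ for the Dirichlet Laplacian, and $e_k$, $\lambda_k$ for the normalized eigenfunctions and the eigenvalues of $-\Delta$. Let $W$ be a cylindrical Wiener process on a separable Hilbert space $U$. We consider
\begin{equation}\label{spde}
\dd X_t=A(X_t)\,\dd t+B(X_t)\,\dd W_t,\qquad A(u)=\Div(|\nabla u|^{p-2}\nabla u)+f(u).
\end{equation}
Let $C_0^{2,\alpha}$ be the space of functions in $C^{2,\alpha}(\bar\Lambda)$ that vanish on $\partial\Lambda$. We use the following assumptions.
\begin{enumerate}
\item[(H1)] $f:\R\to\R$ is continuous, $f(0)=0$, $|f(r)|\le C(1+|r|^{p-1})$, and $r\mapsto f(r)-\gamma r$ is non-increasing for some $\gamma\ge0$.
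\item[(H2)] $B:H\to L_2(U,H)$ is Lipschitz continuous, and $\sup_{x\in H}\|B(x)\|_{U\to C_0^{2,\alpha}}<\infty$ for some $\alpha\in(0,1)$.
\item[(H3)] Each $B(x)$ is injective, its range contains $\Ran(e^{r\Delta})$ for all $r>0$, and for some $\beta>0$
\[
\Gamma(r):=\sup_{x\in H}\|B(x)^{-1}e^{r\Delta}\|_{H\to U}\le C\exp(r^{-\beta}),\qquad 0<r\le1 .
\]
\end{enumerate}
For example, $B=(-\Delta)^{-\theta}$ satisfies (H2) and (H3) for every $\theta>1+\frac d4$ and every $\beta>0$.

Under (H1) and (H2) the coefficients are hemicontinuous, monotone, coercive and bounded in the triple $V\subset H\subset V^*$. By \cite{KR} (see also \cite[Chapter 4]{LR}), equation \eqref{spde} has a unique solution $X_t(x)$ for each initial value $x\in H$, and it is a Markov process. We write $P_t(x,\cdot)$ for the law of $X_t(x)$ and $P_tF(x)=\E F(X_t(x))$. The relative entropy is $\Ent(\nu|\mu)=\int\log\frac{\dd\nu}{\dd\mu}\,\dd\nu$, with the value $\infty$ unless $\nu\ll\mu$.

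\begin{thm}\label{T1}
For all $p>2$ and $d\ge1$ there is $\beta_0=\beta_0(p,d)>0$ with the following property. If {\rm(H1)--(H3)} hold with $\beta<\beta_0$, then for every $t>0$ there is $C(t)<\infty$ such that
\begin{equation}\label{ent}
\Ent\big(P_t(x,\cdot)\,|\,P_t(y,\cdot)\big)\le C(t)\big(\|x-y\|^2\wedge1\big),\qquad x,y\in H.
\end{equation}
Equivalently, for every bounded measurable $F\ge1$,
\[
P_t\log F(x)\le\log P_tF(y)+C(t)\big(\|x-y\|^2\wedge1\big).
\]
If $\Gamma(r)\le Cr^{-\theta}$ on $(0,1]$, one can take $C(t)=C'(1+t^{-k})$ with $k=k(p,d,\theta)$.
\end{thm}

\begin{rem}
(1) Condition (H3) imposes no relation between $\Ran B(x)$ and $V$. It allows any polynomial decay of the noise coefficients, and some stretched exponential decay. No smallness of $\gamma$ or of the Lipschitz constant of $B$ is required.

(2) The regularity in (H2) is used in the proof, so Theorem \ref{T1} does not contain the one-dimensional result of \cite{L09}. We do not treat $B=(-\Delta)^{-\theta}$ with $\frac d4<\theta\le1+\frac d4$. The values of $\beta_0$ and $k$ given by the proof have not been optimized.
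\end{rem}

The right side of \eqref{ent} is bounded on $H\times H$. This has strong consequences for the long time behaviour.

\begin{thm}\label{T2}
Under the assumptions of Theorem \ref{T1} the following hold.

(i) $P_t$ is strong Feller for $t>0$, and $|P_tF(x)-P_tF(y)|\le\sqrt{2C(t)}\,\|F\|_\infty\|x-y\|$.

(ii) There is a unique invariant probability measure $\mu$, and it has full support. For $t>0$ and $x\in H$,
\[
\Ent(P_t(x,\cdot)|\mu)\le C(t),\qquad \Ent(\mu|P_t(x,\cdot))\le C(t).
\]
In particular $P_t(x,\cdot)$ is equivalent to $\mu$, and $P_t$ is irreducible.

(iii) There are $C,\eta>0$ such that for all $t\ge0$ and $1<q\le\infty$,
\[
\sup_{x\in H}\|P_t(x,\cdot)-\mu\|_{var}\le Ce^{-\eta t},\qquad
\|P_tF-\mu(F)\|_{L^q(\mu)}\le Ce^{-(1-1/q)\eta t}\|F\|_{L^q(\mu)} .
\]
Thus the generator has a spectral gap in $L^q(\mu)$ for $1<q<\infty$.

(iv) $P_t$ is compact on $L^q(\mu)$ for all $t>0$ and $1<q\le\infty$.
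\end{thm}

Our last theorem shows that the logarithm in Theorem \ref{T1} cannot be replaced by a power.

\begin{thm}\label{T3}
Let $p>2+\frac4d$, $f=0$, $U=H$ and $B=(-\Delta)^{-\theta}$ with $\theta\ge1+d(2+\frac p4)$. Let $t>0$.

(i) For any $q>1$ and $r>0$, there is no constant $C$ such that $(P_tF(y))^q\le CP_tF^q(0)$ for all $\|y\|\le r$ and all bounded measurable $F\ge0$. So \eqref{power} fails for every $\Phi(t,\cdot,\cdot)$ that is bounded near the origin.

(ii) $P_t$ is not bounded from $L^q(\mu)$ to $L^{q'}(\mu)$ for any $1\le q<q'\le\infty$.
\end{thm}

\begin{rem}
For $d=1$ and $p>6$, the semigroup is ultrabounded when $\frac14<\theta\le\frac12$ by \cite{L09}, and it is not even hyperbounded when $\theta$ is large. We do not know whether \eqref{power} holds for arbitrarily smooth noise when $2<p\le2+\frac4d$.
\end{rem}

Section 2 contains the proofs of the three theorems. In Section 3 we check the assumptions for some concrete equations.

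\section{Proofs of the main theorems}

The letters $c,C$ denote positive constants whose values may change. Points of $\Lambda$ are written $\xi$. The norm $\|g\|_{C^2}$ is the largest of the suprema of the Euclidean norms of $g$, $\nabla g$ and $\nabla^2g$.

\subsection{Proof of Theorem \ref{T1}}

We use a coupling by change of measure \cite{ATW,W07}. The second process $Y$ receives the extra drift $-\cK_t(Y_t-X_t)$, where $\cK_t$ is a multiple of a heat operator. By (H3) a Girsanov transformation removes this drift. Feedback on low frequencies is familiar from asymptotic couplings \cite{Ha}. To make the two processes meet in finite time we strengthen it on shorter and shorter intervals, as in the Lebeau--Robbiano method \cite{LeR} and its feedback version \cite{Xi}.

That method needs fast decay of the high frequencies. For the $p$-Laplacian this is false without noise, because the linearized equation has diffusivity of order $|\nabla u|^{p-2}$, which vanishes at $u=0$. Lemma \ref{key} restores the decay. A perturbation $w$ that survives both the feedback and the diffusion must be concentrated near $\{\nabla u=0\}$. It can hardly move there, since the diffusivity is small. On the other hand, the components of $\nabla u$ solve the same diffusion equation as $w$, forced by the noise. So local averages of $\nabla u$ with weight $w^2$ follow the noise and cannot stay near zero. The final comparison of a rough path with a term of bounded variation is in the spirit of Norris' lemma \cite{N}, but our argument is pathwise.

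We first prove three deterministic lemmas and then return to \eqref{spde}.

\paragraph{The equation with a given forcing.}
Let $T\le1$ and $z\in C([0,T];C_0^{2,\alpha/2})$ with $z(0)=0$. Let $\cK_t$ be piecewise constant in $t$, with values of the form $Ke^{2\ell^2\Delta}$, $K\ge0$, $\ell>0$. For $x,y\in H$ consider
\begin{equation}\label{pair}
\begin{aligned}
u(t)&=x+\int_0^tA(u(s))\,\dd s+z(t),\\
v(t)&=y+\int_0^t\big[A(v(s))-\cK_s(v(s)-u(s))\big]\dd s+z(t).
\end{aligned}
\end{equation}
The theory of monotone operators, applied to $u-z$ and $v-z$, gives a unique solution in $C([0,T];H)\cap L^p(0,T;V)$. We have $(|a|^{p-2}a-|b|^{p-2}b)\cdot(a-b)\ge2^{2-p}|a-b|^p$ for $a,b\in\R^d$, by \cite[Lemma 3.1]{L09}. Hence $w=v-u$ satisfies
\begin{equation}\label{mono}
\tfrac12\tfrac{\dd}{\dd t}\|w\|^2\le-c\|\nabla w\|^p+\gamma\|w\|^2-\langle\cK_tw,w\rangle .
\end{equation}

We shall use three properties of $R=e^{\ell^2\Delta}$, $0<\ell\le1$:
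\begin{equation}\label{heat}
\begin{gathered}
\|g-Rg\|\le\ell\|\nabla g\|\quad(g\in W_0^{1,2}),\qquad \|R^2g\|_{C^2}\le C\ell^{-2d-2}\|g\|,\\
\|R(\psi g)-\psi Rg\|\le C\ell\|\nabla\psi\|_\infty\|g\|\quad(\psi\text{ Lipschitz}).
\end{gathered}
\end{equation}
The first follows from $1-e^{-s}\le\sqrt s$, and the second from the embedding $D(\Delta^{d+1})\subset C^2(\bar\Lambda)$. The third follows from Young's inequality, since the Dirichlet heat kernel is dominated by the Gaussian one.

For $0<\eps\le1$ and $\nu\in\R^d$ put $a_\eps(\nu)=(\eps^2+|\nu|^2)^{(p-2)/2}\nu$. Then
\begin{equation}\label{ell}
(\eps^2+|\nu|^2)^{\frac{p-2}2}I\le Da_\eps(\nu)\le(p-1)(\eps^2+|\nu|^2)^{\frac{p-2}2}I .
\end{equation}
Truncating and mollifying the monotone function $\gamma r-f(r)$, we get smooth functions $f_\eps$ with bounded derivatives. They satisfy (H1) uniformly in $\eps$ and converge to $f$ locally uniformly. The regularized equation is
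\begin{equation}\label{reg}
\partial_t(u-z)=\Div a_\eps(\nabla u)+f_\eps(u).
\end{equation}

The following bound is proved by the two-point maximum principle of Ishii and Lions \cite{IL}, with the splitting of the diffusion matrix used in \cite{PW}.

\begin{lem}\label{grad}
Let $u,z\in C^{1,2}([0,T]\times\bar\Lambda)$ vanish on $\partial\Lambda$ and satisfy \eqref{reg}. If $\sup_t\|z(t)\|_{C^2}\le L$ with $L\ge1$, then
\[
\|\nabla u(t)\|_\infty\le C\big(L+t^{-1/(p-2)}\big),\qquad 0<t\le T,
\]
where $C$ depends only on $p,\Lambda,\gamma$.
\end{lem}

\begin{proof}
Put $\bar u=u-z$ and $M=Da_\eps(\nabla u)$, so that $\partial_t\bar u=\tr(M\nabla^2\bar u)+\tr(M\nabla^2z)+f_\eps(u)$. Let $m(t)=C_*(L+t^{-1/(p-2)})$. Each of
\begin{equation}\label{small}
|m'|,\qquad m,\qquad m^{p-2}L,\qquad m^{p-3}L^2
\end{equation}
is at most $o(1)m^{p-1}$ as $C_*\to\infty$, uniformly in $t$ and $L$. The constants $c,C$ below do not depend on $C_*$.

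\emph{Boundary estimate.} Let $r_0$ be the radius in the uniform exterior ball condition. Given $\xi_0\in\partial\Lambda$, let $\xi_1$ be the centre of the exterior ball at $\xi_0$ and set
\[
h(\xi)=1-e^{-k(|\xi-\xi_1|-r_0)},\qquad k=1+(p-1)(d-1)/r_0 .
\]
On $\bar\Lambda$ we have $c\le|\nabla h|\le k$ and $h\ge c\dist(\cdot,\partial\Lambda)$. By \eqref{ell}, $\tr(M\nabla^2h)\le-c|\nabla u|^{p-2}$.

Fix $\sigma\in(0,1]$. The inequality $\bar u<m(h+\sigma)$ holds on $\partial\Lambda$ and for small $t$. Suppose it fails for a first time, at an interior point. There $\nabla\bar u=m\nabla h$, so $cm\le|\nabla u|\le Cm$ if $C_*$ is large. Also $\nabla^2\bar u\le m\nabla^2h$. Since $|z|\le L\dist(\cdot,\partial\Lambda)$, we have $0\le u\le Cm$ at this point, and so $f_\eps(u)\le Cm$. Therefore
\[
-2|m'|\le\partial_t\bar u\le-cm^{p-1}+Cm^{p-2}L+Cm .
\]
By \eqref{small} this is impossible for large $C_*$. Let $\sigma\to0$, argue in the same way for $-\bar u$, and take for $\xi_0$ a boundary point nearest to $\xi$. We obtain
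\begin{equation}\label{bdry}
|\bar u(t,\xi)|\le k\,m(t)\dist(\xi,\partial\Lambda).
\end{equation}

\emph{Interior estimate.} Let $D$ be the diameter of $\Lambda$ and $\omega(r)=2k(r-r^2/(4D))$. On $[0,D]$ we have $k\le\omega'\le2k$ and $\omega''=-k/D$. We claim that
\[
\bar u(t,\xi)-\bar u(t,\xi')<m(t)\big(\omega(|\xi-\xi'|)+\sigma\big).
\]
This holds for small $t$, for $\xi=\xi'$, and by \eqref{bdry} if one point lies on $\partial\Lambda$. Suppose it fails for a first time at $(\xi,\xi')$, and write $r=|\xi-\xi'|$ and $e=(\xi-\xi')/r$. Then $\nabla\bar u(\xi)=\nabla\bar u(\xi')=m\omega'(r)e$. For all $\nu,\nu'\in\R^d$,
\begin{equation}\label{second}
\nabla^2\bar u(\xi)[\nu,\nu]-\nabla^2\bar u(\xi')[\nu',\nu']\le m\omega''\big((\nu-\nu')\cdot e\big)^2+\frac{2km}r|(\nu-\nu')^\perp|^2,
\end{equation}
where $\perp$ is the projection orthogonal to $e$.

Let $M_1,M_2$ be the values of $M$ at $\xi,\xi'$. For large $C_*$ they lie between $2\lambda I$ and $C\lambda I$, where $\lambda=cm^{p-2}$, and $|M_1-M_2|\le Cm^{p-3}Lr$. So $S_i=(M_i-\lambda I)^{1/2}$ satisfy
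\[
|S_1-S_2|^2\le C\lambda^{-1}|M_1-M_2|^2\le Cm^{p-4}L^2r^2 .
\]
Use \eqref{second} with $(\nu,\nu')=(e,-e)$, and with $\nu=\nu'$ running through an orthonormal basis of $e^\perp$. This gives $\Delta\bar u(\xi)-\Delta\bar u(\xi')\le4m\omega''$. Next use it with the corresponding columns of $S_1$ and $S_2$. Since $M_i=\lambda I+S_i^2$, we get
\[
\tr(M_1\nabla^2\bar u(\xi))-\tr(M_2\nabla^2\bar u(\xi'))\le-cm^{p-1}+Cm^{p-3}L^2 .
\]
Moreover $0\le u(\xi)-u(\xi')\le Cm$, so $f_\eps(u(\xi))-f_\eps(u(\xi'))\le Cm$. Hence
\[
-C|m'|\le\partial_t\bar u(\xi)-\partial_t\bar u(\xi')\le-cm^{p-1}+C\big(m^{p-3}L^2+m^{p-2}L+m\big),
\]
which is again impossible for large $C_*$. Letting $\sigma\to0$ gives $|\nabla\bar u|\le2km$.
\end{proof}

\paragraph{Approximation.}
Suppose $\cK_t$ is constant. By the \emph{regularized system} we mean \eqref{pair} with $a_\eps,f_\eps$ in place of $a_0,f$ and with smooth data. The initial values $x_\eps,y_\eps\in C_c^\infty(\Lambda)$ converge to $x,y$ in $H$. The paths $z_\eps\in C^\infty([0,T]\times\bar\Lambda)$ vanish on $\partial\Lambda$ and at $t=0$, and converge to $z$ in $C([0,T];C^2)$. Such paths are obtained by smoothing $\Delta z$ and using the Schauder estimate for the Dirichlet problem. We need two standard facts.

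First, $(u_\eps,v_\eps)\to(u,v)$ in $C([0,T];H)$. Indeed, the energy inequality bounds $u_\eps$ in $L^p(0,T;V)$. Test the difference of the equations with $(u_\eps-z_\eps)-(u-z)$ and use monotonicity. Apart from a Gronwall term, every remaining term contains one of
\[
a_\eps(\nabla u)-a_0(\nabla u),\qquad f_\eps(u)-f(u),\qquad z_\eps-z,\qquad x_\eps-x,
\]
and tends to zero. The same argument then applies to $v_\eps$.

Second, $u_\eps$ and $v_\eps$ belong to $C^{1,2}([0,T]\times\bar\Lambda)\cap C^\infty((0,T]\times\bar\Lambda)$. To see this, regard $\partial_tz_\eps-\cK(v_\eps-u_\eps)$ as a given source. It is smooth in $\xi$, H\"older continuous in $t$ and zero on $\partial\Lambda$, so the first compatibility condition holds. Modify $a_\eps$ outside a large ball so that it is uniformly elliptic with bounded derivative. The modified problem has a classical solution by \cite[Chapter V, Theorem 6.1]{LSU}. The proof of Lemma \ref{grad}, with $m$ a large constant, bounds its gradient on $[0,T]\times\bar\Lambda$ in terms of the source and the Lipschitz norm of the initial value. That proof evaluates $a_\eps$ only on $\{|\nu|\le Cm\}$. So the modification is inactive if the ball is large enough, and the classical solution equals $v_\eps$ by uniqueness. Smoothness for $t>0$ follows by iterating the Schauder estimates. The case of $u_\eps$ is the same.

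\paragraph{The linearized equation.}
For an integer $n\ge2$ put
\begin{equation}\label{param}
J=n^{15},\qquad K=n^{p+34+44/(p-2)},\qquad \ell=K^{-p},\qquad R=e^{\ell^2\Delta}.
\end{equation}
Divide an interval $I=[t_0,t_J]$ of length $\tau$ into $J$ intervals $I_j=[t_j,t_{j+1}]$ of length $\delta=\tau/J$. For a path $z$ define
\begin{equation}\label{zeta}
\vartheta_j(t)=\sin\frac{\pi(t-t_j)}\delta,\qquad \zeta_j(\xi)=-\int_{I_j}\vartheta_j'(t)\nabla z(t,\xi)\,\dd t .
\end{equation}
The sum $\sum_j|\zeta_j(\xi)|^2$ is a smoothed quadratic variation of $\nabla z(\cdot,\xi)$.

\begin{lem}\label{key}
Let $1/n\le\tau\le1$ and $0<\eps\le n^{-22/(p-2)}$. Let $u,z$ be smooth on $I\times\bar\Lambda$ and satisfy \eqref{reg}. Assume that
\begin{enumerate}
\item[(a)] $\|\nabla u(t)\|_\infty\le n$ and $\|z(t)\|_{C^2}\le n$ for $t\in I$;
\item[(b)] $\|z(t)-z(t_j)\|_{C^2}\le n^{-4}$ for $t\in I_j$ and all $j$;
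\item[(c)] $\sum_j|\zeta_j(\xi)|^2\ge1/n$ for all $\xi\in\bar\Lambda$.
\end{enumerate}
Put $M=Da_\eps(\nabla u)$. Then every weak solution $w\in C(I;H)\cap L^2(I;W_0^{1,2})$ of
\begin{equation}\label{lin}
\partial_tw=\Div(M\nabla w)+f_\eps'(u)w-KR^2w
\end{equation}
satisfies $\|w(t_J)\|\le Cn^{-1}\|w(t_0)\|$, where $C$ depends only on $p,\Lambda,\gamma$.
\end{lem}

\begin{proof}
Multiply $w$ by $e^{-\gamma(t-t_0)}$. Then \eqref{lin} holds with $f_\eps'(u)$ replaced by $-b$, where $b=\gamma-f'_\eps(u)\ge0$. We may assume $\|w(t_0)\|=1$. Write $\iint$ for the integral over $I\times\Lambda$. The energy identity gives
\begin{equation}\label{energy}
\sup_I\|w\|\le1,\qquad \iint(M\nabla w\cdot\nabla w+bw^2)+K\int_I\|Rw\|^2\le1 .
\end{equation}
For a Lipschitz function $\psi$ on $I\times\bar\Lambda$, testing with $w\psi$ gives
\begin{equation}\label{id1}
\begin{aligned}
\Big[\int_\Lambda w^2\psi\Big]_{t_0}^{t_J}={}&\iint w^2\partial_t\psi-2\iint\psi\,(M\nabla w\cdot\nabla w+bw^2)\\
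&-2\iint wM\nabla w\cdot\nabla\psi+2\cF(\psi),
\end{aligned}
\end{equation}
where $\cF(\psi)=-K\int_I\langle Rw,R(w\psi)\rangle$.

Put $\bar u=u-z$. Write $u_i,\bar u_i,z_i$ for the derivatives in $\xi_i$, and sum over repeated $i$. Differentiating \eqref{reg} gives $\partial_t\bar u_i=\Div(M\nabla u_i)+(\gamma-b)u_i$. For a Lipschitz vector field $\phi$, we test this with $w^2\phi_i$, which has zero trace on $\partial\Lambda$:
\begin{equation}\label{id2}
\begin{aligned}
\iint w^2\phi\cdot\partial_t\nabla\bar u={}&-\iint w^2M\nabla u_i\cdot\nabla\phi_i-2\iint w\phi_iM\nabla u_i\cdot\nabla w\\
&+\iint(\gamma-b)w^2\phi\cdot\nabla u .
\end{aligned}
\end{equation}
With $|M|$ the operator norm, we shall estimate the finite quantities
\[
\cE=\iint w^2M\nabla u_i\cdot\nabla u_i,\qquad \cG=\iint w^2|\nabla u|^2,\qquad \cM=\iint w^2|M| .
\]

\emph{Step 1: a weighted Caccioppoli inequality.}
Take $\psi=|\nabla\bar u|^2$ in \eqref{id1} and $\phi=2\nabla\bar u$ in \eqref{id2}. We use $|\nabla\bar u|\le2n$, $\nabla\bar u_i=\nabla u_i-\nabla z_i$, $|\nabla^2z|\le n$, \eqref{energy}, and the Cauchy--Schwarz inequality for the form defined by $M$. This gives
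\begin{align*}
\iint w^2\partial_t\psi&\le-2\cE+2n(\cE\cM)^{1/2}+8n\cE^{1/2}+4(\gamma+1)n^2,\\
-2\iint wM\nabla w\cdot\nabla\psi&\le8n\big(\cE^{1/2}+n\cM^{1/2}\big).
\end{align*}
The left side of \eqref{id1} is at least $-4n^2$, and its second term on the right is non-positive. Young's inequality yields
\begin{equation}\label{cacc}
\cE\le Cn^2(1+\cM)+2\cF(|\nabla\bar u|^2).
\end{equation}
By (a), \eqref{ell} and \eqref{energy}, $\cM\le Cn^{p-2}$ and $|\cF(|\nabla\bar u|^2)|\le4n^2K^{1/2}$. This gives the preliminary bound $\cE\le CK$.

\emph{Step 2: $w$ is concentrated where $\nabla u$ is small.}
Let $\chi=(|\nabla u|^2-K^{-1})_+$. On $\{\chi>0\}$ we have $M\ge K^{-(p-2)/2}I$. Also $\chi\le n^2$ and $|\nabla\chi|\le2n|\nabla^2u|1_{\{\chi>0\}}$. Hence $w\chi\in L^2(I;W_0^{1,2})$ and
\[
\iint|\nabla(w\chi)|^2\le K^{(p-2)/2}(2n^4+8n^2\cE)\le CK^{p/2+1}.
\]
Using $\chi\le n|\nabla u|$, \eqref{heat} and \eqref{energy}, we find
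\begin{align*}
\cG&\le K^{-1}+\int_I\langle Rw,w\chi\rangle+\int_I\langle w,w\chi-R(w\chi)\rangle\\
&\le K^{-1}+nK^{-1/2}\cG^{1/2}+C\ell K^{p/4+1/2}.
\end{align*}
Since $\ell=K^{-p}$ and $p>2$, the last term is at most $C/K$. Therefore
\begin{equation}\label{G}
\cG\le Cn^2/K .
\end{equation}
Put $\sigma=n^{-22/(p-2)}\ge\eps$. Separating the cases $|\nabla u|\le\sigma$ and $|\nabla u|>\sigma$ gives $|M|\le C\sigma^{p-2}+Cn^{p-2}\sigma^{-2}|\nabla u|^2$. By \eqref{G} and the choice of $K$,
\begin{equation}\label{M}
\cM\le Cn^{-22}.
\end{equation}

\emph{Step 3: the feedback term.}
Suppose that $\psi=\psi_0+\psi_1$ with $\psi_0\ge-1$, $|\nabla\psi_0|\le K$ and $|\psi_1|\le c_1|\nabla u|$. By \eqref{heat}, \eqref{energy} and \eqref{G},
\begin{equation}\label{F}
\cF(\psi)\le-K\iint\psi_0(Rw)^2+K^{1/2}\big(C\ell K+c_1\cG^{1/2}\big)\le C(1+c_1n).
\end{equation}
This applies to $|\nabla\bar u|^2=|\nabla z|^2+\nabla u\cdot(\nabla u-2\nabla z)$ with $c_1=3n$. Inserting the result and \eqref{M} in \eqref{cacc}, we improve the preliminary bound to
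\begin{equation}\label{E}
\cE\le Cn^2 .
\end{equation}

\emph{Step 4: use of the quadratic variation.}
Define
\[
\phi(t,\xi)=\tfrac12n^4\vartheta_j(t)\zeta_j(\xi)\quad(t\in I_j),\qquad
\Psi(t,\xi)=\int_{t_0}^t\phi(s,\xi)\cdot\partial_s\nabla z(s,\xi)\,\dd s .
\]
The field $\phi$ is Lipschitz and vanishes at every $t_j$. By (b), $|\zeta_j|$ and $|\nabla\zeta_j|$ are at most $2n^{-4}$. Hence
\[
|\phi|\le1,\qquad|\nabla\phi|\le1,\qquad|\partial_t\phi|\le\pi/\delta\le\pi n^{16}.
\]
Integration by parts in time shows that $\Psi(t_{j+1})-\Psi(t_j)=\frac12n^4|\zeta_j|^2$. Together with (b), it also shows that for $t\in I_j$ the integral $\int_{t_j}^t\vartheta_j\partial_s\nabla z\,\dd s$ and its gradient are bounded by $3n^{-4}$. Using (c) and $J=n^{15}$, we conclude that
\[
\Psi\ge-1,\qquad|\nabla\Psi|\le5n^{11},\qquad\Psi(t_J,\cdot)\ge n^3/2 .
\]

Now take $\psi=\Psi-\phi\cdot\nabla u$ in \eqref{id1}. The left side is at least $\frac12n^3\|w(t_J)\|^2$. The terms containing $\partial_t\nabla z$ combine to give
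\[
\partial_t\psi=-\phi\cdot\partial_t\nabla\bar u-\partial_t\phi\cdot\nabla u .
\]
By \eqref{id2}, \eqref{G}, \eqref{M} and \eqref{E},
\[
\iint w^2\partial_t\psi\le(\cE\cM)^{1/2}+2\cE^{1/2}+(\gamma+1)n+\pi n^{16}\cG^{1/2}\le Cn .
\]
Since $\psi\ge-1-n$, the second term on the right of \eqref{id1} is at most $2(n+1)$. Since $\nabla\psi=\nabla\Psi-u_i\nabla\phi_i-\phi_i\nabla u_i$, the third is at most $Cn^{11}\cM^{1/2}+2\cE^{1/2}\le Cn$. Finally $\cF(\psi)\le Cn$, by \eqref{F} with $\psi_0=\Psi$ and $c_1=1$. Thus $n^3\|w(t_J)\|^2\le Cn$, as claimed.
\end{proof}

\paragraph{One stage of the coupling.}
For $0<\tau\le\frac13$ let $n=\lceil\tau^{-p/(p-2)}\rceil$. Let $J,K,\ell,R$ be as in \eqref{param}, put $\rho=\ell^{2d+4}$, and define
\begin{equation}\label{feedback}
\cK_t=\begin{cases}\rho^{-3}e^{2\rho^4\Delta},&0\le t<\tau,\\ KR^2,&\tau\le t\le3\tau .\end{cases}
\end{equation}
There is $\kappa=\kappa(p,d)$ such that $\rho^4\ge\tau^\kappa$ for all such $\tau$. Since $\Gamma$ is non-increasing,
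\begin{equation}\label{cost}
\sup_{x\in H}\|B(x)^{-1}\cK_t\|_{H\to U}\le\tau^{-\kappa}\Gamma(\tau^\kappa).
\end{equation}
From now on $\zeta_j$ is defined by \eqref{zeta} with $I=[2\tau,3\tau]$.

\begin{lem}\label{path}
Given $L\ge1$ and $q_1>0$, the following holds for all sufficiently small $\tau$. Let $z\in C([0,3\tau];C_0^{2,\alpha/2})$ satisfy $z(0)=0$ and
\begin{equation}\label{good}
\|z(t)-z(t')\|_{C^2}\le L|t-t'|^{1/3}\ \text{ for all }t,t',\qquad \min_{\xi\in\bar\Lambda}\sum_j|\zeta_j(\xi)|^2\ge q_1\tau .
\end{equation}
Then for all $x,y\in H$ the solution of \eqref{pair} with feedback \eqref{feedback} satisfies
\[
\|v(3\tau)-u(3\tau)\|\le\tfrac14\|x-y\| .
\]
\end{lem}

\begin{proof}
We may assume $e^{3\gamma\tau}\le2$. We first show that
\begin{equation}\label{close}
\|v(\tau)-u(\tau)\|\le\rho .
\end{equation}
Put $\tilde w=e^{-\gamma t}(v-u)$ and $h=\|\tilde w\|$. On $[0,\tau]$, \eqref{mono} gives
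\[
(h^2)'\le-c\|\nabla\tilde w\|^p-2\rho^{-3}\|e^{\rho^4\Delta}\tilde w\|^2 .
\]
By Poincar\'e's inequality $(h^2)'\le-ch^p$, so $h(\tau/2)\le C\tau^{-1/(p-2)}\le n$ for small $\tau$. By \eqref{heat}, $h\le\|e^{\rho^4\Delta}\tilde w\|+\rho^2\|\nabla\tilde w\|$. So whenever $h\ge\rho/2$, either $\|e^{\rho^4\Delta}\tilde w\|\ge\rho/4$ or $\|\nabla\tilde w\|\ge1/(4\rho)$. In both cases $(h^2)'\le-c/\rho$. For small $\tau$ we have $c\tau/(2\rho)>n^2$. Hence $h(\tau)\le\rho/2$, which proves \eqref{close}.

On $[\tau,3\tau]$ we pass to the regularized system. Its forcing $z_\eps$ approximates $z-z(\tau)$. Its initial values $x_\eps,y_\eps$ approximate $u(\tau),v(\tau)$, and we may assume $\|x_\eps-y_\eps\|\le2\rho$. For $s\in[0,1]$ let $v^s$ solve the second regularized equation with initial value $x_\eps+s(y_\eps-x_\eps)$. Then $v^0=u_\eps$, $v^1=v_\eps$, and $\|v^s-u_\eps\|\le4\rho$ by monotonicity.

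Each $v^s$ solves \eqref{reg} with the forcing
\[
z^s(t)=z_\eps(t)-K\int_\tau^tR^2(v^s-u_\eps)\,\dd t' .
\]
By \eqref{heat}, $\|KR^2(v^s-u_\eps)\|_{C^2}\le CK\ell^2\le1$. We now check the hypotheses of Lemma \ref{key} for $(v^s,z^s)$ on $I$, uniformly in $s$, taking first $\tau$ small and then $\eps$ small.

We have $\|z^s\|_{C^2}\le L+2$. Lemma \ref{grad} gives $|\nabla v^s|\le C(L+\tau^{-1/(p-2)})\le n$ on $I$, so (a) holds. The oscillation of $z^s$ in $C^2$ on $I_j$ is at most $L\delta^{1/3}+2\delta\le(L+2)n^{-5}$, so (b) holds. Passing from $z$ to $z^s$ changes each $\zeta_j$ by at most $2\delta$. The vectors $\zeta_j^s$ associated with $z^s$ therefore satisfy
\[
\Big(\sum_j|\zeta_j^s|^2\Big)^{1/2}\ge(q_1\tau)^{1/2}-2\tau J^{-1/2}\ge n^{-1/2},
\]
because $1/n=o(\tau)$. This is (c).

It remains to differentiate in $s$. For fixed $\eps$, the gradients of the $v^s$ are bounded on $[\tau,3\tau]\times\bar\Lambda$ uniformly in $s$. The difference quotients $(v^{s'}-v^s)/(s'-s)$ solve linear equations with bounded, uniformly elliptic coefficients. So they are bounded in $C([\tau,3\tau];H)\cap L^2(\tau,3\tau;W_0^{1,2})$. In particular $v^{s'}\to v^s$ in this space as $s'\to s$, and the coefficients converge in measure. By the energy estimate, the quotients converge in the same space to the solution $w^s$ of \eqref{lin} along $v^s$ with $w^s(\tau)=y_\eps-x_\eps$. Here we use that the feedback is affine in $v^s$.

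We have $\|w^s(2\tau)\|\le2\|y_\eps-x_\eps\|$, so Lemma \ref{key} gives
\[
\|v_\eps(3\tau)-u_\eps(3\tau)\|\le\int_0^1\|w^s(3\tau)\|\,\dd s\le Cn^{-1}\|y_\eps-x_\eps\| .
\]
Let $\eps\to0$ and use $\|v(\tau)-u(\tau)\|\le2\|x-y\|$. For small $\tau$ this proves the lemma.
\end{proof}

Let $X_t=X_t(x)$, and let $Y$ be the variational solution of
\begin{equation}\label{Y}
\dd Y_t=\big[A(Y_t)-\cK_t(Y_t-X_t)\big]\dd t+B(Y_t)\,\dd W_t,\qquad Y_0=y .
\end{equation}
It exists and is unique by \cite{KR}, since the added drift is Lipschitz and monotone in $Y$.

\begin{lem}\label{stage}
There is $\tau_0\in(0,\frac13]$ such that for $\tau\le\tau_0$, $x,y\in H$ and the feedback \eqref{feedback},
\[
\sup_{t\le3\tau}\E\|Y_t-X_t\|^2\le2\|x-y\|^2,\qquad \E\|Y_{3\tau}-X_{3\tau}\|^2\le\tfrac12\|x-y\|^2 .
\]
\end{lem}

\begin{proof}
The first bound follows from It\^o's formula and Gronwall's lemma. For the second, put $z(t)=\int_0^tB(X_s)\,\dd W_s$. We claim that there are $L,q_1$, independent of $x$ and of small $\tau$, such that \eqref{good} holds with probability at least $15/16$.

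Let $(h_i)$ be an orthonormal basis of $U$. By (H2), the $\ell^2$-valued function $\xi\mapsto((B(x)h_i)(\xi))_i$ is bounded in $C^{2,\alpha}$ uniformly in $x$. The Burkholder--Davis--Gundy inequality and the fractional Sobolev embedding give
\[
\E\|z(t)-z(t')\|^m_{C^{2,\alpha/2}}\le C_m|t-t'|^{m/2}
\]
for all large $m$. By Kolmogorov's criterion, $z$ has continuous paths in $C_0^{2,\alpha/2}$. Moreover, the first condition in \eqref{good} holds with probability at least $31/32$ when $L$ is large.

Next let $Q(x,\xi)=\sum_i|\nabla(B(x)h_i)(\xi)|^2$. At each $\xi\in\bar\Lambda$ some $\nabla e_k(\xi)$ is non-zero. On $\partial\Lambda$ this is Hopf's lemma for $e_1$. In $\Lambda$ it holds because eigenfunction expansions of test functions converge in $C^1$. By compactness, $\max_{k\le k_0}|\nabla e_k|\ge c$ on $\bar\Lambda$ for some $k_0$. By (H3), $e_k=B(x)h$ with $\|h\|_U\le e^{\lambda_k}\Gamma(1)$. The Cauchy--Schwarz inequality then shows that $Q\ge q_0$ on $H\times\bar\Lambda$ for some $q_0>0$.

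Integration by parts gives $\zeta_j(\xi)=\int_{I_j}\vartheta_j(t)\,\dd\nabla z(t,\xi)$. Put
\[
D_j(\xi)=|\zeta_j(\xi)|^2-\int_{I_j}\vartheta_j(t)^2Q(X_t,\xi)\,\dd t .
\]
For each $\xi$, both $(D_j(\xi))_j$ and $(\nabla D_j(\xi))_j$ are martingale differences. By (H2) their $L^m(\PP)$ norms are at most $C_m\delta$. Fix $m>d+1$. Burkholder's inequality and the embedding $W^{1,m}\subset C(\bar\Lambda)$ give
\[
\E\sup_\xi\Big|\sum_jD_j(\xi)\Big|^m\le C(J^{1/2}\delta)^m=C\tau^mJ^{-m/2}.
\]
On the other hand $\sum_j\int_{I_j}\vartheta_j^2Q\,\dd t\ge q_0\tau/2$. So the second condition in \eqref{good} holds with $q_1=q_0/4$, with probability at least $1-CJ^{-m/2}$. This proves the claim.

Let $(u,v)$ solve \eqref{pair} for each realization of $z$. Then $u=X$ and $v$ is adapted. By \eqref{mono}, $\|v(3\tau)-X_{3\tau}\|^2\le2\|x-y\|^2$ always, if $\tau$ is small. Lemma \ref{path} and the claim give
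\[
\E\|v(3\tau)-X_{3\tau}\|^2\le\big(\tfrac1{16}+\tfrac2{16}\big)\|x-y\|^2 .
\]
The processes $Y$ and $v$ have the same initial value and the same drift operator, and their noise coefficients are $B(Y_t)$ and $B(X_t)$. By It\^o's formula and monotonicity,
\[
\E\|Y_{3\tau}-v(3\tau)\|^2\le C\int_0^{3\tau}\E\|B(Y_t)-B(X_t)\|_{L_2(U,H)}^2\,\dd t\le C\tau\|x-y\|^2 .
\]
Hence $\E\|Y_{3\tau}-X_{3\tau}\|^2\le(\frac38+C\tau)\|x-y\|^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $\beta_0=1/(2\kappa)$. Fix $t\le\tau_0$, and let
\[
\tau_k=\frac t{6k^2},\qquad T_0=0,\qquad T_k=3(\tau_1+\dots+\tau_k)<t .
\]
For $N\ge1$ define $Y^N$ by \eqref{Y} as follows. On $[T_{k-1},T_k)$, $k\le N$, use the time shift of the feedback \eqref{feedback} with $\tau=\tau_k$. After $T_N$ use no feedback. By Lemma \ref{stage} and the Markov property of the pair,
\[
\E\|Y^N_{T_k}-X_{T_k}\|^2\le2^{-k}\|x-y\|^2,\qquad k\le N .
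\]
By Gronwall's lemma on $[T_N,t]$, it follows that $Y^N_t\to X_t$ in $L^2(\PP;H)$.

Let $g_s=-B(Y_s^N)^{-1}\cK_s(Y^N_s-X_s)$. This process is progressively measurable, since $B^*(BB^*+1/m)^{-1}\to B^{-1}$ on the range of $B$. By \eqref{cost} and Lemma \ref{stage},
\[
\frac12\E\int_0^t\|g_s\|_U^2\,\dd s\le C_0(t)\|x-y\|^2,\qquad
C_0(t):=\sum_{k\ge1}2^{2-k}\tau_k^{-2\kappa}\Gamma(\tau_k^\kappa)^2 .
\]
The series converges, because $\Gamma(\tau_k^\kappa)\le C\exp((6k^2/t)^{\kappa\beta})$ and $2\kappa\beta<1$. If $\Gamma(r)\le Cr^{-\theta}$, then $C_0(t)\le Ct^{-2\kappa(1+\theta)}$.

Let $\sigma_m=t\wedge\inf\{s:\int_0^s\|g\|_U^2\ge m\}$. Let $Y^{N,m}$ agree with $Y^N$ until $\sigma_m$ and solve \eqref{spde} afterwards. By Girsanov's theorem, $W_s+\int_0^{s\wedge\sigma_m}g$ is a cylindrical Wiener process under
\[
\mathbf Q=\exp\Big(-\int_0^{\sigma_m}\langle g_s,\dd W_s\rangle_U-\frac12\int_0^{\sigma_m}\|g_s\|_U^2\,\dd s\Big)\PP .
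\]
The process $Y^{N,m}$ solves \eqref{spde} driven by this Wiener process. By pathwise uniqueness and the Yamada--Watanabe theorem (see \cite{LR}), $Y^{N,m}_t$ has law $P_t(y,\cdot)$ under $\mathbf Q$. Measurable maps do not increase relative entropy, so
\[
\Ent\big(\mathrm{Law}_{\PP}(Y^{N,m}_t)\,|\,P_t(y,\cdot)\big)\le\Ent(\PP|\mathbf Q)=\frac12\E\int_0^{\sigma_m}\|g_s\|_U^2\,\dd s\le C_0(t)\|x-y\|^2 .
\]
Almost surely $Y^{N,m}=Y^N$ for large $m$. Let $m\to\infty$ and then $N\to\infty$. Relative entropy is lower semicontinuous under weak convergence, so
\begin{equation}\label{ent0}
\Ent(P_t(x,\cdot)|P_t(y,\cdot))\le C_0(t)\|x-y\|^2 .
\end{equation}

Finally, let $h(t)=\E\|X_t(x)-X_t(y)\|^2$. The inequalities of Poincar\'e and Jensen, with It\^o's formula, give $h'\le Ch-ch^{p/2}$. Hence $h(t)\le C(\|x-y\|^2\wedge t^{-2/(p-2)})$ for $t\le1$. By \eqref{ent0}, the Markov property and joint convexity of relative entropy,
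\[
\Ent(P_{2t}(x,\cdot)|P_{2t}(y,\cdot))\le C_0(t)h(t)\le C\,C_0(t)\,t^{-2/(p-2)}\big(\|x-y\|^2\wedge1\big).
\]
This proves \eqref{ent} for small times. It extends to all times because its left side is non-increasing in $t$. The equivalence with the log-Harnack inequality is the variational formula for relative entropy.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

For probability measures write $\|\nu-\nu'\|_{var}=\sup_O|\nu(O)-\nu'(O)|$, the supremum being over Borel sets. We use the inequalities of Pinsker and of Bretagnolle--Huber \cite[Section 2.4]{Ts}:
\[
\|\nu-\nu'\|_{var}\le\sqrt{\tfrac12\Ent(\nu|\nu')},\qquad \|\nu-\nu'\|_{var}\le1-\tfrac12e^{-\Ent(\nu|\nu')}.
\]
The first, with \eqref{ent}, proves (i).

The second shows that $\sup_{x,y}\|P_1(x,\cdot)-P_1(y,\cdot)\|_{var}<1$. So $P_1^*$ is a strict contraction on the complete space of probability measures with the total variation distance. It has a unique fixed point $\mu$. Since $P_t^*\mu$ is also a fixed point, $\mu$ is the unique invariant measure. Iterating the contraction gives the first estimate in (iii). The operator $F\mapsto P_tF-\mu(F)$ thus has norm at most $Ce^{-\eta t}$ on $L^\infty(\mu)$, and at most $2$ on $L^1(\mu)$. The Riesz--Thorin theorem gives the second estimate.

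The entropy bounds in (ii) follow from \eqref{ent}, convexity, and $\mu=\int P_t(y,\cdot)\mu(\dd y)$. If $O$ is a ball centred at $x$, then $P_t(x,O)>0$ for small $t$ by continuity of the paths. Hence $\mu(O)>0$, and (ii) is proved.

For (iv), test the variational formula for entropy with $\log(1+1_O/\mu(O))$. This gives
\begin{equation}\label{sets}
P_t(x,O)\log\frac1{\mu(O)}\le C(t)+\log2,\qquad x\in H .
\end{equation}
Since $\mu$ is tight, the family $\{P_t(x,\cdot):x\in H\}$ is uniformly tight. By (i), the functions $P_tF$ with $\|F\|_\infty\le1$ are uniformly bounded and uniformly Lipschitz. So every sequence of them has a subsequence that converges uniformly on compact sets. By uniform tightness, a further application of $P_t$ makes the convergence uniform on $H$. Thus $P_{2t}$ is compact on $L^\infty(\mu)$.

Consequently there are conditional expectations $E_m$ with respect to finite partitions such that $P_{2t}-E_mP_{2t}\to0$ in operator norm on $L^\infty(\mu)$. These differences have norm at most $2$ on $L^1(\mu)$. By interpolation, $P_{2t}$ is a norm limit of finite rank operators on $L^q(\mu)$ for every $q>1$. \qed

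\subsection{Proof of Theorem \ref{T3}}

We construct $\exp(cN^d)$ well separated initial values that oscillate at scale $1/N$. Each of them stays almost fixed until time $t$ with probability $\exp(-o(N^d))$. Either assertion to be disproved would then give too much total mass to their neighbourhoods. In this proof constants may depend on $t$, but not on $N$.

Since $p>2+4/d$, we can choose $\iota>0$ with $2(2+\iota)/(p-2)<d$. For large $N$ put
\[
\eps=N^{-(2+\iota)/(p-2)},\qquad \rho=\eps^{p/2}=\eps N^{-1-\iota/2}.
\]
Then $\eps^{-2}=o(N^d)$.

Divide a fixed cube in $\Lambda$ into $N^d$ equal cubes. In the $j$th cube place a rescaled copy $g_j$ of one non-zero test function, normalized by $\|\nabla g_j\|_\infty=1$. Then $\|g_j\|^2=cN^{-2-d}$. For a vector of signs $\sigma$ put $x_\sigma=\eps\sum_j\sigma_jg_j$. By the Varshamov--Gilbert bound \cite[Lemma 2.9]{Ts}, there is a set $\Sigma$ of at least $2^{N^d/8}$ sign vectors, any two of which differ in at least $N^d/8$ places. For distinct $\sigma,\sigma'\in\Sigma$,
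\begin{equation}\label{patterns}
\|\nabla x_\sigma\|_\infty\le\eps,\qquad\|x_\sigma\|\le C\eps/N,\qquad\|x_\sigma-x_{\sigma'}\|\ge c\eps/N .
\end{equation}

Write $Z_s=BW_s=\sum_k\lambda_k^{-\theta}W^k_se_k$, where the $W^k$ are independent Brownian motions, and let
\[
\cQ_t=\Big\{\sup_{s\le t}\|\nabla Z_s\|_\infty\le\eps,\ \|Z_t\|\le\rho\Big\}.
\]
We claim that
\begin{equation}\label{quiet}
\PP(\cQ_t)\ge\exp(-C\eps^{-2}).
\end{equation}
We have $\|e_k\|_{C^2}\le C\lambda_k^{d+1}$ and $\lambda_k\ge ck^{2/d}$. The assumption on $\theta$ therefore gives $\lambda_k^{-\theta}\|e_k\|_{C^2}\le Ck^{-2-p/2}$. So $\cQ_t$ occurs if, with a small constant $c$,
\[
\sup_{s\le t}|W_s^k|\le c\eps k^{p/2}\quad\text{and}\quad|W_t^k|\le c\rho k^{p/2}\qquad\text{for all }k .
\]
For all $a>0$ we have the elementary bounds
\[
\PP\Big(\sup_{s\le t}|W^k_s|\le a\Big)\ge\exp(-Ca^{-2}),\qquad\PP(|W_t^k|\le a)\ge\exp(-Ca^{-4/p}).
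\]
By \v Sid\'ak's inequality \cite{Si}, a symmetric convex set and a symmetric slab are positively correlated under a centred Gaussian measure. Since $\rho^{-4/p}=\eps^{-2}$, the probability of the $k$th event above is at least $\exp(-C\eps^{-2}(k^{-p}+k^{-2}))$. Taking the product over $k$ proves \eqref{quiet}.

On $\cQ_t$, for any initial value $x$ and almost every $s\le t$, Young's inequality gives
\begin{align*}
\frac12\frac{\dd}{\dd s}\|X_s-Z_s-x_\sigma\|^2
&=-\int_\Lambda|\nabla X_s|^p+\int_\Lambda|\nabla X_s|^{p-2}\nabla X_s\cdot\nabla(Z_s+x_\sigma)\\
&\le\int_\Lambda|\nabla(Z_s+x_\sigma)|^p\le C\rho^2 .
\end{align*}
Hence there is a constant $b$ such that on $\cQ_t$
\begin{equation}\label{stay}
\|X_t(x)-x_\sigma\|\le\|x-x_\sigma\|+b\rho .
\end{equation}
The same $b$ works with $t$ replaced by any smaller time. Let $O_j^\sigma$ be the closed ball with centre $x_\sigma$ and radius $jb\rho$. By \eqref{quiet} and \eqref{stay},
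\begin{equation}\label{chain}
P_t1_{O^\sigma_{j+1}}\ge\exp(-C\eps^{-2})\,1_{O_j^\sigma},\qquad j\ge0 .
\end{equation}
For $j=O(\log N)$ we have $jb\rho=o(\eps/N)$. So for such $j$ and large $N$, the balls $O_j^\sigma$, $\sigma\in\Sigma$, are disjoint by \eqref{patterns}.

$(i)$ Suppose the inequality holds. For large $N$ we can take $y=x_\sigma$ and $F=1_{O_1^\sigma}$. Then \eqref{chain} gives $P_t(0,O_1^\sigma)\ge\exp(-C\eps^{-2})$. Summing over $\Sigma$ yields $1\ge2^{N^d/8}\exp(-C\eps^{-2})$, which is false for large $N$.

$(ii)$ Suppose $P_t$ is bounded from $L^q(\mu)$ to $L^{q'}(\mu)$. We may assume $q'<\infty$. Put $l_j=-\log\mu(O_j^\sigma)$. Taking $L^{q'}(\mu)$ norms in \eqref{chain} gives
\begin{equation}\label{rec}
l_{j+1}\le\frac q{q'}\,l_j+C\eps^{-2},\qquad j\ge1 .
\end{equation}
To bound $l_1$, take $s=c\rho^2$ with $c$ small. By Brownian scaling and $\rho\le\eps$, we have $\PP(\cQ_s)\ge\frac12$. So $P_s(x_\sigma,O_1^\sigma)\ge\frac12$ by \eqref{stay}. Now \eqref{sets} and the polynomial bound on $C(s)$ in Theorem \ref{T1} give $l_1\le N^C$.

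After $j=O(\log N)$ steps of \eqref{rec} we have $l_j\le C\eps^{-2}$, uniformly in $\sigma$. Summing $\mu(O_j^\sigma)$ over $\Sigma$ gives the same contradiction as in (i). \qed

\section{Application to examples}

In the examples $U=H$, and $d\ge1$ and $p>2$ are arbitrary.

\begin{exa}[Multiplicative noise with polynomially decaying spectrum]\label{ex1}
Consider
\begin{equation}\label{exeq}
\dd X_t=\big[\Div(|\nabla X_t|^{p-2}\nabla X_t)+\gamma X_t-c|X_t|^{\tilde p-2}X_t\big]\dd t+(-\Delta)^{-\theta}\big(\sigma(X_t)\,\dd W_t\big),
\end{equation}
where $\gamma,c\ge0$, $1<\tilde p\le p$ and $\theta>1+\frac d4$. The function $\sigma:\R\to\R$ is Lipschitz and lies between two positive constants. Then Theorems \ref{T1} and \ref{T2} hold, and $C(t)$ grows at most polynomially as $t\to0$.
\end{exa}

\begin{proof}
Condition (H1) is clear. Here $B(x)h=(-\Delta)^{-\theta}(\sigma(x)h)$. By elliptic regularity and the Sobolev embedding, $(-\Delta)^{-\theta}$ maps $H$ boundedly into $C_0^{2,\alpha}$ for $0<\alpha<1\wedge(2\theta-2-\frac d2)$. This gives the uniform bound in (H2). It also shows that $\sum_k\lambda_k^{-2\theta}e_k(\xi)^2\le C$, since this sum is the squared norm of the functional $h\mapsto((-\Delta)^{-\theta}h)(\xi)$. Hence
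\[
\|B(x)-B(y)\|_{L_2(H,H)}^2=\int_\Lambda|\sigma(x)-\sigma(y)|^2\sum_k\lambda_k^{-2\theta}e_k^2\le C\|x-y\|^2 .
\]
Finally $B(x)^{-1}=\sigma(x)^{-1}(-\Delta)^\theta$, so $\Gamma(r)\le Cr^{-\theta}$. Thus (H3) holds for every $\beta>0$.
\end{proof}

\begin{rem}
For $\sigma=1$ and $\gamma=0$, \eqref{exeq} is the equation of \cite[Example 3.3]{L09}, now in any dimension. For $\gamma>0$ and $c=0$, the equation without noise has at least three equilibria. They are $0$ and $\pm u_*$, where $u_*$ minimizes $\frac1p\int|\nabla u|^p-\frac\gamma2\int u^2$; the minimum is negative because $p>2$. In this case uniqueness of the invariant measure is an effect of the noise.
\end{rem}

\begin{exa}[Infinitely differentiable noise]
In \eqref{exeq} replace $(-\Delta)^{-\theta}$ by $\exp(-(-\Delta)^{b})$, where $0<b<\beta_0/(1+\beta_0)$. The noise is then of class $C^\infty$ in space, and Theorems \ref{T1} and \ref{T2} still hold.
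\end{exa}

\begin{proof}
Condition (H2) is checked as in Example \ref{ex1}. For $\lambda\ge r^{-1/(1-b)}$ we have $\lambda^b\le r\lambda$. Therefore
\[
\Gamma(r)\le C\sup_{\lambda>0}e^{\lambda^b-r\lambda}\le C\exp\big(r^{-b/(1-b)}\big),
\]
and $b/(1-b)<\beta_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ATW} M. Arnaudon, A. Thalmaier and F.-Y. Wang, Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below, \emph{Bull. Sci. Math.} 130 (2006), 223--233.

\bibitem{BT} G. Barrera and J. M. T\"olle, Mixing times for the stochastic $p$-Laplace equation, arXiv:2602.00853.

\bibitem{Ha} M. Hairer, Exponential mixing properties of stochastic PDEs through asymptotic coupling, \emph{Probab. Theory Related Fields} 124 (2002), 345--380.

\bibitem{IL} H. Ishii and P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, \emph{J. Differential Equations} 83 (1990), 26--78.

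\bibitem{KR} N. V. Krylov and B. L. Rozovskii, Stochastic evolution equations, \emph{J. Soviet Math.} 16 (1981), 1233--1277.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LeR} G. Lebeau and L. Robbiano, Contr\^ole exact de l'\'equation de la chaleur, \emph{Comm. Partial Differential Equations} 20 (1995), 335--356.

\bibitem{L09} W. Liu, Harnack inequality and applications for stochastic evolution equations with monotone drifts, \emph{J. Evol. Equ.} 9 (2009), 747--770; arXiv:0802.0289.

\bibitem{LR} W. Liu and M. R\"ockner, \emph{Stochastic Partial Differential Equations: An Introduction}, Springer, 2015.

\bibitem{LW} W. Liu and F.-Y. Wang, Harnack inequality and strong Feller property for stochastic fast-diffusion equations, \emph{J. Math. Anal. Appl.} 342 (2008), 651--662.

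\bibitem{ZL} Z. Liu, Asymptotic log-Harnack inequality for monotone SPDE with multiplicative noise, arXiv:2007.13080.

\bibitem{N} J. Norris, Simplified Malliavin calculus, in \emph{S\'eminaire de Probabilit\'es XX}, Lecture Notes in Math. 1204, Springer, 1986, 101--130.

\bibitem{PW} E. Priola and F.-Y. Wang, Gradient estimates for diffusion semigroups with singular coefficients, \emph{J. Funct. Anal.} 236 (2006), 244--264.

\bibitem{RW} M. R\"ockner and F.-Y. Wang, Log-Harnack inequality for stochastic differential equations in Hilbert spaces and its consequences, \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} 13 (2010), 27--37.

\bibitem{Si} Z. \v Sid\'ak, Rectangular confidence regions for the means of multivariate normal distributions, \emph{J. Amer. Statist. Assoc.} 62 (1967), 626--633.

\bibitem{Ts} A. B. Tsybakov, \emph{Introduction to Nonparametric Estimation}, Springer, 2009.

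\bibitem{W97} F.-Y. Wang, Logarithmic Sobolev inequalities on noncompact Riemannian manifolds, \emph{Probab. Theory Related Fields} 109 (1997), 417--424.

\bibitem{W07} F.-Y. Wang, Harnack inequality and applications for stochastic generalized porous media equations, \emph{Ann. Probab.} 35 (2007), 1333--1350.

\bibitem{W13} F.-Y. Wang, \emph{Harnack Inequalities for Stochastic Partial Differential Equations}, Springer, 2013.

\bibitem{W15a} F.-Y. Wang, Asymptotic couplings by reflection and applications for non-linear monotone SPDEs, arXiv:1407.3522.

\bibitem{W15b} F.-Y. Wang, Exponential convergence of non-linear monotone SPDEs, arXiv:1310.7997.

\bibitem{Xi} S. Xiang, Quantitative rapid and finite time stabilization of the heat equation, \emph{ESAIM Control Optim. Calc. Var.} 30 (2024).

\bibitem{Z} S.-Q. Zhang, Strong Feller property and irreducibility for non-linear monotone SPDEs, arXiv:1407.7222.

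\end{thebibliography}

\end{document}
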